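\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\co}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
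\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Symmetric Dellac histories and unimodality]{Symmetric Dellac histories, continued fractions and unimodality for degenerate flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bigeni gave a bijective proof of the continued fraction that generates the Poincar\'e polynomials of the degenerate flag varieties of type $A$. We construct a statistic-preserving bijection which also covers the symplectic and orthogonal degenerate flag varieties, in even and odd dimension. We deduce Stieltjes continued fractions for the two symplectic families, and we express the two orthogonal families through them. We then prove that the Poincar\'e polynomials of all five families are unimodal in every sufficiently large rank. This establishes a conjecture of Bigeni and Feigin with at most finitely many exceptions.
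\end{abstract}

\maketitle

\section{Introduction}

The normalized median Genocchi numbers $(h_N)_{N\ge0}=(1,1,2,7,38,\dots)$ are the Euler characteristics of the degenerate flag varieties $\F_N^a$. They count the following objects (see \cite{F1}).

\begin{definition}
Consider a board with $N$ columns and $2N$ rows, numbered from the left and from the bottom. A \emph{Dellac configuration} of size $N$ has two dots in each column and one dot in each row, the dots of column $j$ lying in rows $j,\dots,N+j$. The set of these configurations is $DC(N)$. An \emph{inversion} of $C\in DC(N)$ is a pair of dots of which the first is strictly to the left of the second and above it. Their number is $\inv(C)$.
\end{definition}

We write $P_X(q)=\sum_i\dim H^{2i}(X)\,q^i$, $(x;q)_m=\prod_{i=0}^{m-1}(1-xq^i)$,
$$[k]=\frac{1-q^k}{1-q},\qquad B_k=\frac{[k][k+1]}{[2]},\qquad
\CF(\lambda;t)=\cfrac{1}{1-\cfrac{\lambda_1t}{1-\cfrac{\lambda_2t}{\ddots}}}.$$
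In particular $B_0=0$ and $B_{k+1}=\sum_{0\le a\le b\le k}q^{a+b}$.

\begin{theorem}[Feigin \cite{F1,F2}]\label{th:feigin}
We have $P_{\F_N^a}(q)=\sum_{C\in DC(N)}q^{\inv(C)}$. The reversed polynomials $\tilde h_N(q)=q^{\binom N2}P_{\F_N^a}(1/q)$ satisfy $\sum_N\tilde h_N(q)t^N=\CF(\lambda;t)$, where $\lambda_{2p-1}=B_p$ and $\lambda_{2p}=qB_p$.
\end{theorem}

This continued fraction first appeared in the work of Han and Zeng \cite{HZ}. Bigeni \cite{B1} explained Theorem \ref{th:feigin} by two statistic-preserving bijections, from $DC(N)$ to normalized Dumont permutations and to labelled Dyck paths called Dellac histories. Shigechi \cite{Sh} extended the first one to boards with more dots in each row and column.

The symplectic degenerate flag varieties $Sp\F_{2n}^a$ were introduced in \cite{FFL}, and Fang and Fourier \cite{FF} parametrized their torus fixed points by centrally symmetric configurations. Bigeni and Feigin \cite{BF1} defined varieties $Sp\F_N^a$ and $SO\F_N^a$ for every $N$.

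\begin{definition}
Let $e^*$ and $C^*$ be the images of a dot $e$ and of a configuration $C$ under the half-turn of the board. We put $SDC(N)=\{C\in DC(N):C^*=C\}$. For $C\in SDC(N)$, let $s(C)$ be the number of inversions of the form $(e,e^*)$.
\end{definition}

\begin{theorem}[Bigeni and Feigin \cite{BF1}, see also {\cite[\S1.1]{BF2}}]\label{th:BF}
For all $N\ge1$,
$$P_{Sp\F_N^a}(q)=\sum_{C\in SDC(N)}q^{\frac{\inv(C)+s(C)}2},\qquad
P_{SO\F_N^a}(q)=\sum_{C\in SDC(N)}q^{\frac{\inv(C)-s(C)}2}.$$
\end{theorem}

The numbers $|SDC(N)|$ were identified in \cite{B2,BF2} with values of polynomials of Randrianarivony and Zeng \cite{RZ}. They therefore have a continued fraction, whose arithmetic is studied in \cite{NZ}. These results concern $q=1$, and we know of no counterpart of Theorem \ref{th:feigin} for the polynomials themselves. On the basis of examples, the following was proposed in \cite{BF1}, where the word used is ``unimodular''.

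\begin{conjecture}[Bigeni and Feigin]\label{conj}
The Poincar\'e polynomials of the degenerate flag varieties are unimodal in all types.
\end{conjecture}

The varieties $\F_N^a$ and $Sp\F_{2n}^a$ are Schubert varieties \cite{CL}, so their Betti numbers increase weakly up to half the dimension by a theorem of Bj\"orner and Ekedahl \cite{BE}. Poincar\'e duality fails here, and that theorem gives no monotonicity in the other half. We are thus left with two problems.
\begin{enumerate}
\item Extend the Dellac histories and the continued fraction to the symplectic and orthogonal varieties.
\item Decide Conjecture \ref{conj}.
\end{enumerate}

We solve the first problem in \S\ref{sec:bij} and \S\ref{sec:cf}. Theorem \ref{th:sym} is a statistic-preserving bijection between symmetric configurations and labelled paths with a free endpoint. From it we obtain Theorem \ref{th:cf}: for $\epsilon\in\{0,1\}$, the reversed Poincar\'e polynomials of $(Sp\F^a_{2n+\epsilon})_{n\ge0}$ are generated by the continued fraction with coefficients
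\begin{equation}\label{eq:lambda}
\lambda^{\epsilon}_{2p-1}=\frac{[2p][2p+\epsilon]}{[2]},\qquad
\lambda^{\epsilon}_{2p}=q\,\frac{[2p][2p+1+\epsilon]}{[2]},
\end{equation}
and the orthogonal series are explicit combinations of these two fractions.

In \S\ref{sec:uni} we solve the second problem for all sufficiently large $N$. Theorem \ref{th:uni} states that the three Poincar\'e polynomials are then unimodal, and strictly log-concave outside an arbitrarily small proportion of their degrees. Our proof gives no explicit threshold, so Conjecture \ref{conj} remains open for finitely many $N$.

\section{Connection between symmetric configurations and histories}\label{sec:bij}

In \S\ref{sec:prelim} we define the histories. In \S\ref{sec:constr} we build a bijection on $DC(N)$ which commutes with the half-turn, and we restrict it to $SDC(N)$. This bijection is a modification of the second one of \cite{B1}, where the labels also count inversions among the upper dots or among the lower dots. The difference is that we use Motzkin steps, as in \cite{F2}, and keep every label on its own column.

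\subsection{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{meander} of length $n$ is a sequence $(k_0,\dots,k_n)$ of nonnegative integers with $k_0=0$, whose $j$-th step $k_j-k_{j-1}$ is $1$ (\emph{up}), $0$ (\emph{level}) or $-1$ (\emph{down}). It is \emph{closed} if $k_n=0$. Put $g_j=\min(k_{j-1},k_j)$.

A \emph{history} $S$ is a meander whose $j$-th step carries a pair $(a_j,b_j)\in\{0,\dots,g_j\}^2$, with $a_j\le b_j$ unless the step is level. Its weight $\wt(S)$ is $\sum_j(a_j+b_j)$ plus the number of down steps. The \emph{mirror} $S^*$ of a closed history is obtained by reading it backwards and exchanging the two labels of each level step.
\end{definition}

\begin{definition}
For $N=2n+\epsilon$ with $\epsilon\in\{0,1\}$, let $d_N=\big(\binom N2-n\big)/2$ and
$$F_N(q,v)=\sum_{C\in SDC(N)}q^{d_N-(\inv(C)-s(C))/2}\,v^{\,n-s(C)},\qquad F_0=1.$$
\end{definition}

By Theorem \ref{th:BF}, the reversed Poincar\'e polynomials are
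$$F_N(q,q)=q^{d_N+n}P_{Sp\F_N^a}(1/q),\qquad F_N(q,1)=q^{d_N}P_{SO\F_N^a}(1/q).$$

\subsection{Construction of a statistic-preserving bijection}\label{sec:constr}

\begin{theorem}\label{th:bij}
There is a bijection $\Phi$ from $DC(N)$ onto the closed histories of length $N$ such that $\wt(\Phi(C))=\binom N2-\inv(C)$ and $\Phi(C^*)=\Phi(C)^*$.
\end{theorem}

\begin{theorem}\label{th:sym}
Let $N=2n+\epsilon$. There is a bijection from $SDC(N)$ onto the pairs $(S,a)$, where $S$ is a history of length $n$ with final height $k_n$ and $a\in\{0,\dots,\epsilon k_n\}$, such that
$$n-s(C)=k_n,\qquad d_N-\frac{\inv(C)-s(C)}2=\wt(S)+a.$$
\end{theorem}

\subsubsection{\textbf{Algorithm}}
Call a dot of $C\in DC(N)$ \emph{lower} if its row is at most $N$, and \emph{upper} otherwise. Let $k_j$ be $j$ minus the number of upper dots in the first $j$ columns. These dots lie in rows $N+1,\dots,N+j$, so $k_j\ge0$. Also $k_N=0$. The $j$-th step is up, level or down according as column $j$ has $0$, $1$ or $2$ upper dots.

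Give a dot in column $j$ and row $i$ the following label.
\begin{itemize}
\item If it is upper, count the dots to its right in rows $i+1,\dots,N+j$.
\item If it is lower, count the dots to its left in rows $j,\dots,i-1$.
\end{itemize}
The pair $(a_j,b_j)$ consists of the two labels of column $j$. They are listed in increasing order if the dots are of the same kind, and with the lower dot first otherwise. This defines $\Phi(C)$.

\begin{example}
The element of $DC(3)$ without inversions gives the meander $(0,1,1,0)$ with labels $(0,0)$, $(1,1)$, $(0,0)$. Its weight is $3$.
\end{example}

\subsubsection{\textbf{Proof of Theorem \ref{th:bij}}}
The half-turn exchanges upper and lower dots, preserves labels, and replaces $k_j$ by $k_{N-j}$. Hence $\Phi(C^*)=\Phi(C)^*$.

Fix a closed meander and place the upper dots from left to right. When we reach column $j$, exactly $k_{j-1}+1$ of the rows $N+1,\dots,N+j$ are empty. The column takes $u\in\{0,1,2\}$ of them and leaves $k_j$ to later columns. The label of a chosen row is the number of these $k_j$ rows that lie above it. If $u\ge1$, then $k_j=g_j$, and the choice is equivalent to that of a multiset of $u$ labels in $\{0,\dots,g_j\}$. Since $k_N=0$, all upper rows are filled in the end. By symmetry, the lower dots are placed from right to left in the same way, independently of the upper ones. So $\Phi$ is a bijection.

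An upper dot of column $j$ with label $\ell$ has $g_j-\ell$ upper dots below it and to its right. The symmetric statement holds for lower dots. Thus $\sum_j(2g_j-a_j-b_j)$ inversions join dots of the same kind. Let $K=\sum_jk_j$, let $D$ be the number of down steps, and put $\delta_j=k_j-k_{j-1}$. Then
$$\sum_jg_j=K-D,\qquad\sum_j(j-1)\delta_j=-K,\qquad\sum_jk_{j-1}\delta_j=-D,$$
the last equality coming from $2k_{j-1}\delta_j=k_j^2-k_{j-1}^2-\delta_j^2$. Every other inversion consists of an upper dot and a lower dot to its right. The number of these is
$$\sum_j(1+\delta_j)(j-1-k_{j-1})=\binom N2-2K+D.$$
The total is $\binom N2-D-\sum_j(a_j+b_j)$, as required.\qed

\subsubsection{\textbf{Proof of Theorem \ref{th:sym}}}
By Theorem \ref{th:bij}, $SDC(N)$ corresponds to the closed histories equal to their mirror. Such a history is given by its first $n$ steps, which form an arbitrary history $S$, together with a central level step labelled $(a,a)$ when $N$ is odd. Put $a=0$ when $N$ is even. The down steps of the second half mirror the up steps of $S$, and $S$ has $k_n$ more up steps than down steps. Hence
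$$\binom N2-\inv(C)=2\wt(S)+k_n+2a.$$
A pair $(e,e^*)$ is an inversion exactly when $e$ is an upper dot of the first $n$ columns. So $s(C)=n-k_n$, and the theorem follows.\qed

\begin{corollary}\label{cor:J}
Let $J$ be the linear operator on polynomials in $v$ defined by
$$Jv^k=B_{k+1}v^{k+1}+[k+1]^2v^k+qB_kv^{k-1}=(1+v)\big(B_{k+1}v^k+qB_kv^{k-1}\big).$$
Then $F_{2n}=J^n1$, and $F_{2n+1}$ is the image of $F_{2n}$ under $v^k\mapsto[k+1]v^k$. Moreover $F_{2n}(q,0)=\tilde h_n(q)$.
\end{corollary}

\begin{proof}
Sum over the labels of a step starting at height $k$, and over $a$. The two expressions for $Jv^k$ agree because $[k+2]+q[k]=[2][k+1]$. Setting $v=0$ selects the closed histories.
\end{proof}

\section{Continued fractions}\label{sec:cf}

\subsection{Weighted Dyck paths}

By Flajolet's theorem \cite{Fl}, $\CF(\lambda;t)$ generates the Dyck paths by semilength, a down step from height $h$ having weight $\lambda_h$. Reading the steps two at a time gives the usual contracted form.

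\begin{fact}\label{fact:contr}
Let $y_0=0$. Give the up, level and down steps from height $k$ the weights $x_k$, $x_k+y_k$ and $y_k$. Then the closed meanders are generated by $\CF(\lambda;t)$, with $\lambda_{2k+1}=x_k$ and $\lambda_{2k}=y_k$.
\end{fact}

With Corollary \ref{cor:J}, this recovers the fraction of Theorem \ref{th:feigin}. The other four families are given by the next theorem.

\begin{theorem}\label{th:cf}
\begin{enumerate}
\item We have
$$\sum_{n\ge0}F_{2n}(q,v)t^n=\sum_{m\ge0}(-v;q)_m\prod_{j=1}^m\frac{qB_jt}{q^j+B_jt}.$$
\item For $\epsilon\in\{0,1\}$, the symplectic series $\mathcal S_\epsilon=\sum_{n\ge0}F_{2n+\epsilon}(q,q)t^n$ equals $\CF(\lambda^\epsilon;t)$, with $\lambda^\epsilon$ as in \eqref{eq:lambda}.
\item The orthogonal series $\mathcal O_\epsilon=\sum_{n\ge0}F_{2n+\epsilon}(q,1)t^n$ are
$$\mathcal O_0=\frac{(1-q)^2-2qt\big(\mathcal S_0+(1-q)\mathcal S_1\big)}{(1-q)^2-2t},\qquad
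\mathcal O_1=\frac{\mathcal O_0-q\mathcal S_0}{1-q}.$$
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:cf}}

We apply one lemma twice, in base $q$ and in base $q^2$. Its second part is the known description of the moments of the continuous dual $q$-Hahn polynomials (see \cite[\S14.3]{KLS}). We include a direct proof.

\begin{lemma}\label{lem:hahn}
Let $Q,A,\beta,\beta'\in\Q(q)$ with $Q\neq0$, and put
\begin{align*}
x_k&=(1-\beta Q^k)(1-\beta'Q^k),& y_k&=(1-Q^k)(A-\beta\beta'Q^{k-1}),\\
\psi_k(u)&=Q^ku+(1-Q^k)(1-AQ^k),& E_k&=(-v;Q)_k.
\end{align*}
\begin{enumerate}
\item The operator $\J:v^k\mapsto(1+v)(x_kv^k+y_kv^{k-1})$ satisfies $\psi_m(\J)E_m=x_mE_{m+1}$ for all $m\ge0$.
\item Let $L$ be the linear form on $\Q(q)[u]$ such that $L(\psi_0\cdots\psi_{m-1})=(\beta;Q)_m(\beta';Q)_m$ for all $m\ge0$. Then $\sum_nL(u^n)t^n=\CF(\lambda;t)$, with $\lambda_{2k+1}=x_k$ and $\lambda_{2k}=y_k$.
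\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $m=0$, so let $m\ge1$. With $\Theta f(v)=f(Qv)$, we have
$$\J=(1+v)\Big((1-\beta\Theta)(1-\beta'\Theta)+v^{-1}(A-\beta\beta'Q^{-1}\Theta)(1-\Theta)\Big).$$
Since $(1+v)\Theta E_m=E_{m+1}$ and $(1-\Theta)E_m=(1-Q^m)\,v\,(-Qv;Q)_{m-1}$, we get
\begin{multline*}
\J E_m=(1+v)E_m-(\beta+\beta')E_{m+1}+A(1-Q^m)E_m\\
+\beta\beta'(1+v)(-Q^2v;Q)_{m-1}\big((1+Q^{m+1}v)-(1-Q^m)\big).
\end{multline*}
The last term is $\beta\beta'Q^mE_{m+1}$. Multiplying by $Q^m$ and using $Q^m(1+v)E_m=E_{m+1}-(1-Q^m)E_m$ gives (1). It follows that
\begin{equation}\label{eq:newton}
(\psi_0\cdots\psi_{m-1})(\J)\,1=(\beta;Q)_m(\beta';Q)_m(-v;Q)_m.
\end{equation}
Hence $L(u^n)$ is the constant term of $\J^n1$, and (2) follows from Fact \ref{fact:contr}.
\end{proof}

\subsubsection{\textbf{The two-variable series}}
Take $(Q,A,\beta,\beta')=(q,q,q,q^2)$ and put $\kappa=(1-q)(1-q^2)$. Then $\J=\kappa J$, and Lemma \ref{lem:hahn} reads $q^mJE_m=B_{m+1}E_{m+1}-B_mE_m$. Write $(1-tJ)^{-1}1=\sum_mc_mE_m$. Comparing coefficients gives $c_0=1$ and $(q^m+B_mt)c_m=qB_mt\,c_{m-1}$. This proves (1).

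\subsubsection{\textbf{The symplectic series}}
Keep the same parameters, so that $\psi_k(u)=q^ku+(1-q^k)(1-q^{k+1})$. Define a linear form by $L(u^n)=\kappa^nF_{2n+\epsilon}(q,q)$, and put $z=q^{2+\epsilon}$. We claim that
\begin{equation}\label{eq:Lm}
L(\psi_0\cdots\psi_{m-1})=(q^2;q^2)_m(z;q)_m.
\end{equation}
For $\epsilon=0$, this is \eqref{eq:newton} at $v=q$. For $\epsilon=1$, we first apply $v^k\mapsto[k+1]v^k$, which is the map $f(v)\mapsto(f(v)-qf(qv))/(1-q)$. The image of $(-v;q)_m$ takes the value $(-q;q)_m(1-q^{m+2})/(1-q^2)$ at $v=q$, and \eqref{eq:Lm} follows again.

We now separate the even and the odd indices. Let
$$M(i,j)=L\big(\psi_0\psi_2\cdots\psi_{2i-2}\cdot\psi_1\psi_3\cdots\psi_{2j-1}\big).$$
We show that
\begin{equation}\label{eq:M}
M(i,j)=(q^2;q^2)_{i+j}\,(z;q^2)_i\,(zq;q^2)_j.
\end{equation}
With $X=q^{2i}$ and $Y=q^{2j+1}$, we have $Y\psi_{2i}-X\psi_{2j+1}=(Y-X)(1-qXY)$. Therefore
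$$Y\,M(i+1,j)-X\,M(i,j+1)=(Y-X)(1-qXY)\,M(i,j).$$
The right side of \eqref{eq:M} satisfies the same relation. Indeed, raising $i$ multiplies it by $(1-qXY)(1-zX)$, and raising $j$ multiplies it by $(1-qXY)(1-zY)$. By \eqref{eq:Lm}, Formula \eqref{eq:M} holds when $i-j\in\{0,1\}$, hence at one point of each line $i+j=m$. The relation propagates it along that line, by induction on $m$.

For $j=0$ we obtain $L(\psi_0\psi_2\cdots\psi_{2i-2})=(q^2;q^2)_i(z;q^2)_i$. This is the hypothesis of Lemma \ref{lem:hahn}(2) for $(Q,A,\beta,\beta')=(q^2,q,q^2,z)$. For these parameters $x_k=\kappa\lambda^\epsilon_{2k+1}$ and $y_k=\kappa\lambda^\epsilon_{2k}$, which proves (2).

\subsubsection{\textbf{The orthogonal series}}
Write $F_{2n}=\sum_kf_kv^k$. By Corollary \ref{cor:J}, $F_{2n+2}(q,1)=2\sum_k[k+1]^2f_k$. Since
$$(1-q)^2[k+1]^2=1-q^{k+1}-q(1-q)[k+1]q^k,$$
we have
$$(1-q)^2F_{2n+2}(q,1)=2F_{2n}(q,1)-2qF_{2n}(q,q)-2q(1-q)F_{2n+1}(q,q).$$
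Likewise $(1-q)F_{2n+1}(q,1)=F_{2n}(q,1)-qF_{2n}(q,q)$. Summing over $n$ gives (3).\qed

\begin{remark}
The series $\mathcal O_0$ has no expansion $\CF(\lambda;t)$ with polynomial coefficients. The values in Table \ref{table} force $\lambda_1=2$, $\lambda_2=q(2+q)$ and $\lambda_3=[2][3](2+q+q^2)/(2+q)$.
\end{remark}

\section{Unimodality}\label{sec:uni}

\begin{theorem}\label{th:uni}
Let $P=\sum_{m=0}^db_mq^m$, of degree $d$, be the Poincar\'e polynomial of $\F_N^a$, $Sp\F_N^a$ or $SO\F_N^a$.
\begin{enumerate}
\item For every $\alpha\in(0,1/2)$ there is $N(\alpha)$ such that $b_m^2>b_{m-1}b_{m+1}$ whenever $N\ge N(\alpha)$ and $\alpha d\le m\le(1-\alpha)d$.
\item There is $N_0$ such that $P$ is unimodal for all $N\ge N_0$.
\end{enumerate}
\end{theorem}

Both statements are invariant under reversal, so we work with the reversed polynomial $Z$. In \S\ref{sec:paths} we write $Z$ as a sum of symmetric unimodal polynomials with varying centres, which settles its last coefficients. In \S\ref{sec:first} we treat the first coefficients by lifting low paths. In \S\ref{sec:middle} we prove (1), and we conclude in \S\ref{sec:end}. Throughout, $G\co m$ is the coefficient of $q^m$ in $G$, and $N$ is assumed large.

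\subsection{Preliminaries}\label{sec:paths}

Put $n=N$ for $\F_N^a$, and $n=\lfloor N/2\rfloor$ otherwise. A \emph{path} is a meander of length $n-1$, written $\gamma=(k_1,\dots,k_n)$ with $k_1=0$. Let $\up(\gamma)$, $\lv(\gamma)$ and $\dn(\gamma)$ count its up, level and down steps, and put
$$W_\gamma=q^{\dn(\gamma)}(1+q)^{\lv(\gamma)}\prod_{j=1}^nB_{k_j+1},\qquad
\ct(\gamma)=\dn(\gamma)+\frac{\lv(\gamma)}2+\sum_{j=1}^nk_j.$$
We have $J=(1+v)\mathcal B(1+q/v)$, where $\mathcal Bv^k=B_{k+1}v^k$ for $k\ge-1$. Since $(1+q/v)(1+v)=v+(1+q)+q/v$, Corollary \ref{cor:J} gives $F_{2n}=(1+v)\sum_\gamma W_\gamma v^{k_n}$. Hence
\begin{equation}\label{eq:Z}
Z=\sum_\gamma\omega(k_n)W_\gamma,\qquad
\omega(k)=\begin{cases}\mathbf 1_{k=0}&\text{if }Z=\tilde h_n,\\
(1+v)v^k&\text{if }Z=F_{2n}(q,v),\\
([k+1]+v[k+2])v^k&\text{if }Z=F_{2n+1}(q,v),\end{cases}
\end{equation}
where $v\in\{1,q\}$.

\begin{fact}\label{fact:omega}
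The polynomial $\omega(k_n)$ has nonnegative coefficients, degree at most $2n$, and value at most $2n+1$ at $q=1$. For $q>0$, the sequence $(\omega(k))_{k\ge0}$ is log-concave without internal zeros.
\end{fact}

The only point to check is that $a_k=[k+1]+v[k+2]$ satisfies $a_k^2-a_{k-1}a_{k+1}=q^k(1+v)(1+qv)$.

\begin{fact}\label{fact:sym}
The polynomial $W_\gamma$ is a sum of polynomials, each of which is symmetric about $\ct(\gamma)$ and is a power of $q$ times at most $2n$ factors $[b]$ with $b\le2n$. Their coefficient sequences are log-concave without internal zeros. In particular $W_\gamma$ is symmetric about $\ct(\gamma)$ and unimodal.
\end{fact}

This follows from $B_{k+1}=\sum_{0\le i\le k/2}q^{2i}[2k+1-4i]$, since products preserve log-concavity without internal zeros. We shall also use the factorization
\begin{equation}\label{eq:fact}
B_{k+1}=[b]\,(1+q^2+\dots+q^{2b'-2}),\qquad\{b,2b'\}=\{k+1,k+2\}.
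\end{equation}

Among the paths with $\omega(k_n)\ne0$ there is a highest one, $\gamma^\circ$. It is given by $k_j^\circ=\min(j-1,n-j)$ for $\tilde h_n$, and by $k_j^\circ=j-1$ otherwise. Thus $d=2\sum_jk_j^\circ+O(n)$ and $n^2/3\le d\le2n^2$. Expanding $\omega(k_n)$ into monomials writes $Z$ as a sum of symmetric unimodal polynomials with centres at most $d/2+O(n)$. Therefore
\begin{equation}\label{eq:last}
Z\co m\ge Z\co{m+1}\qquad\text{for }m\ge2d/3.
\end{equation}

\subsection{The first coefficients}\label{sec:first}

\begin{proposition}\label{prop:first}
There is $\alpha_0>0$ such that, for $n$ large, $Z\co{m-1}\le Z\co m$ for all $m\le\alpha_0n^2$.
\end{proposition}

Let $\zeta=e^{-64}/2$, and fix $\delta\in(0,1/100)$ with $102^{4\delta}<(1+\zeta)^{1/3}$. Put $\alpha_0=\delta^2/8$ and $H=\lceil\delta n\rceil$. Since $\omega(k)$ has nonnegative coefficients, it suffices to prove that
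\begin{equation}\label{eq:goal}
\sum_{\gamma:\,k_n=k}\big(W_\gamma\co m-W_\gamma\co{m-1}\big)\ge0
\end{equation}
for all $k$ and all $m\le\alpha_0n^2$. Call $\gamma$ \emph{low} if $\ct(\gamma)<m$. By Fact \ref{fact:sym}, only low paths can contribute a negative term.

\subsubsection{\textbf{Lifting a low path}}
A low path has $\sum_jk_j<m$, so its heights are at most $\sqrt{2m}\le H$. Its \emph{lift} is the path $\gamma'$ defined by
$$k'_j=\min(k_j+H,\ j-1,\ k_n+n-j).$$
We have $k_n'=k_n$ and $k_j'\ge k_j$ for all $j$. For the \emph{middle} indices $2H<j\le n-2H$, we have $k'_j=k_j+H$. So $\gamma$ and $\gamma'$ have the same steps outside $4H$ fixed positions, and at most $3^{4H}$ low paths have the same lift. Moreover
\begin{equation}\label{eq:centre}
\ct(\gamma')\ge H(n-4H)\ge m+\delta n^2/4,
\end{equation}
so $\gamma'$ is not low. Inequality \eqref{eq:goal}, and with it Proposition \ref{prop:first}, therefore follows from the next lemma.

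\begin{lemma}
Let $\gamma$ be low, $W=W_\gamma$ and $W'=W_{\gamma'}$. Then
$$W'\co m-W'\co{m-1}\ge3^{4H}\,W\co{m-1}.$$
\end{lemma}

\begin{proof}
All estimates below are uniform in $\gamma$ and $m$.

\emph{Step 1: the difference.} Let $G$ be one of the summands of $W'$ in Fact \ref{fact:sym}, and let $r=\lfloor\ct(\gamma')\rfloor\le n^2$. The coefficients of $G/G(1)$ form a probability distribution of variance $O(n^3)$. By Chebyshev's inequality, the largest coefficient $G\co r$ is at least a constant times $G(1)n^{-3/2}$. On the other hand, $G\co m\le G(1)/(r-m+1)=O(G(1)n^{-2})$ by \eqref{eq:centre}. Hence $G\co r\ge2G\co m$, and log-concavity gives $G\co{m-1}\le2^{-1/n^2}G\co m$. Summing over $G$,
\begin{equation}\label{eq:step1}
W'\co m-W'\co{m-1}\ge\frac{W'\co m}{2n^2}.
\end{equation}

\emph{Step 2: a value of $q$.} Since $\sum_jk_j\ge\up(\gamma)\ge\dn(\gamma)$, we have $\ct(\gamma)\ge(n-1)/2$ and $\ct(\gamma)\ge2\dn(\gamma)$. Thus $m\ge n/2$ and $\dn(\gamma')\le m/2+4H\le2m/3$.

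For $0<q\le1$, let $\mu$ and $\sigma$ be the mean and the standard deviation of the distribution $i\mapsto W'\co iq^i/W'(q)$. The quantity $\mu+2\sigma$ tends to $\dn(\gamma')<m$ as $q\to0$, and exceeds $m$ at $q=1$. Fix $q\in(0,1)$ with $\mu+2\sigma=m$, and put $\rho=q/(1-q)$.

By \eqref{eq:fact}, $W'$ is $q^{\dn(\gamma')}$ times at most $3n$ finite geometric sums of ratio $q$ or $q^2$. Each contributes at most $\rho$ to the mean and at most $\rho(1+\rho)$ to the variance, as one sees by comparison with the infinite sum. Therefore $\sigma\le\sqrt{3n}\,(1+\rho)$ and
$$m/3\le3n\rho+2\sqrt{3n}\,(1+\rho).$$
This gives $\rho\ge m/(16n)\ge1/32$. As $q=\rho/(1+\rho)\ge e^{-1/\rho}$, we obtain
\begin{equation}\label{eq:qbounds}
q\ge\frac1{33},\qquad q^\sigma\ge e^{-33\sqrt{3n}},\qquad q^{k+1}\ge e^{-64}\ \text{ for }k\le\frac{2m}n.
\end{equation}
We also have $q^H\le1/2$. Otherwise, for each middle index, the factor $[b]$ in \eqref{eq:fact} has $b\ge H+1$ and contributes at least $H/4$ to $\mu$. There are at least $n/2$ middle indices, so we would get $\mu\ge\delta n^2/8>m$.

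\emph{Step 3: the comparison.} By Chebyshev's inequality, the degrees in $[m-4\sigma,m]$ account for at least three quarters of $W'(q)$. The coefficients of $W'$ increase up to degree $m$, so $\frac34W'(q)\le(m+1)W'\co m\,q^{m-4\sigma}$. Hence
\begin{equation}\label{eq:step3}
W'\co m\ge e^{-O(\sqrt n)}q^{-m}W'(q),\qquad\text{while}\qquad W\co{m-1}\le q^{-m}W(q).
\end{equation}
In the quotient $W'(q)/W(q)$, each of the $4H$ exceptional steps contributes a factor at least $q/(1+q)\ge1/34$. Each $B_{k_j'+1}/B_{k_j+1}$ is at least $1$. Since $\sum_jk_j<m$, at least $n/3$ middle indices satisfy $k_j\le2m/n$. For these, \eqref{eq:qbounds} gives
$$\frac{B_{k_j+H+1}}{B_{k_j+1}}\ge\frac{[k_j+H+1]}{[k_j+1]}\ge1+q^{k_j+1}(1-q^H)\ge1+\zeta.$$
So $W'(q)\ge34^{-4H}(1+\zeta)^{n/3}W(q)$. The lemma follows from \eqref{eq:step1}, \eqref{eq:step3} and the choice of $\delta$.
\end{proof}

\subsection{The middle coefficients}\label{sec:middle}

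We use exponential tilting and a local limit theorem, a classical route to eventual unimodality (see \cite{OR}). The difficulty here is that the centre of $W_\gamma$ varies with $\gamma$. We control it with the following discrete Pr\'ekopa--Leindler inequality. For another recent use of the inequality in a log-concavity problem, see \cite{Ch}.

\begin{theorem}[Klartag and Lehec \cite{KL}; Halikias, Klartag and Slomka {\cite[Theorem 1.2]{HKS}}]\label{th:PL}
Suppose that $f_1,f_2,f_3,f_4:\Z^n\to[0,\infty)$ satisfy
$$f_1(x)f_2(y)\le f_3\Big(\Big\lfloor\frac{x+y}2\Big\rfloor\Big)\,f_4\Big(\Big\lceil\frac{x+y}2\Big\rceil\Big)$$
for all $x,y$, the rounding being coordinatewise. Then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.
\end{theorem}

Suppose that Theorem \ref{th:uni}(1) fails for some $\alpha$. Then, along a sequence $n\to\infty$ in one of the five families, there are integers $m\in[\alpha d,(1-\alpha)d]$ with $Z\co m^2\le Z\co{m-1}Z\co{m+1}$. Below, the positive constants $c_1,c_2,\dots$ and the implied constants do not depend on $n$.

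\subsubsection{\textbf{The tilted distribution}}
Given $q>0$, choose a path $\gamma$ with probability $\pi(\gamma)=\omega(k_n)W_\gamma/Z$, evaluated at $q$. We extend $\pi$ by zero to $\Z^n$. Conditionally on $\gamma$, let $Y_1,\dots,Y_n,R$ be independent. The variable $Y_j$ has probability generating function $B_{k_j+1}(qz)/B_{k_j+1}(q)$, and $R$ is attached in the same way to $\omega(k_n)q^{\dn(\gamma)}(1+q)^{\lv(\gamma)}$. Thus $0\le Y_j\le2n$ and $0\le R\le3n$. By \eqref{eq:Z}, the sum $X=R+\sum_jY_j$ has distribution $p_i=Z\co iq^i/Z(q)$. Our assumption becomes
\begin{equation}\label{eq:absurd}
p_m^2\le p_{m-1}p_{m+1}.
\end{equation}

\begin{lemma}\label{lem:tilt}
There are constants $T,\eta>0$ and, for $n$ large, a number $q=e^\theta$ with $|\theta|\le T/n$ such that:
\begin{enumerate}
\item $\Prob(X\le m)=1/2$;
\item with probability at least $1-e^{-n}$, at least $n/2$ of the $k_j$ are $\ge\eta n$.
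\end{enumerate}
\end{lemma}

\begin{proof}
Since $B_{k+1}(1)\le(k+2)^2$, we have $Z(1)\le(c_1n^2)^n$. The coefficients of $B_{k+1}$ in degrees $\le\alpha k/2$ add up to at least $c_2(k+1)^2$, and so do those in degrees $\ge2k-\alpha k/2$. Also $\prod_j(k_j^\circ+1)\ge(\lfloor n/2\rfloor!)^2$. The term of $\gamma^\circ$ in \eqref{eq:Z} therefore shows that the coefficients of $Z$ in degrees $\le\alpha d/2$ add up to at least $(c_3n^2)^n$. The same holds in degrees $\ge(1-\alpha/2)d$.

Consequently, $\Prob(X>m)$ for $\theta=-T/n$ and $\Prob(X\le m)$ for $\theta=T/n$ are both at most $(c_1/c_3)^ne^{-T\alpha d/(2n)}$. This is less than $1/2$ for a large constant $T$, and (1) follows by continuity.

The paths excluded in (2) contribute at most $4^n(2n+1)(n+1)^n(\eta n+2)^n$ to $Z(1)$, while $Z(1)\ge(c_3n^2)^n$. Passing from $1$ to $q$ changes both quantities by a factor $e^{O(n)}$ whose bound does not depend on $\eta$. So (2) holds for $\eta$ small.
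\end{proof}

We fix this $q$. Let $\Lambda(y)=\log\int_0^1e^{ty}\,dt$, a smooth function with $\Lambda''>0$. We extend $B_{x+1}$ to real $x\in[0,n]$ by
\begin{multline}\label{eq:logB}
\log B_{x+1}(e^\theta)=\log\frac{(x+1)(x+2)}2\\
+\Lambda((x+1)\theta)+\Lambda((x+2)\theta)-\Lambda(\theta)-\Lambda(2\theta).
\end{multline}
All the arguments of $\Lambda$ stay in a bounded interval.

\subsubsection{\textbf{Concavity and concentration}}
We write $\|\cdot\|$ for the Euclidean norm. For two paths $\gamma$ and $\gamma'$, let $\gamma^-$ and $\gamma^+$ be the floor and the ceiling of $(\gamma+\gamma')/2$.

\begin{lemma}\label{lem:mid}
We have $\pi(\gamma)\pi(\gamma')\le e^{c_4/n}\,e^{-c_4\|\gamma-\gamma'\|^2/n^2}\,\pi(\gamma^-)\pi(\gamma^+)$.
\end{lemma}

\begin{proof}
At each position, the steps of $\gamma^-$ and $\gamma^+$ differ by at most $1$ and have the same sum as those of $\gamma$ and $\gamma'$. So $\gamma^\pm$ are paths. The step weights $(q,1+q,1)$ and the sequence $\omega$ are log-concave. Hence the product of these factors does not decrease when $(\gamma,\gamma')$ is replaced by $(\gamma^-,\gamma^+)$.

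The second derivative of $\log B_{x+1}$ in $x$ is
$$-\frac{\chi((x+1)\theta)}{(x+1)^2}-\frac{\chi((x+2)\theta)}{(x+2)^2},\qquad\chi(y)=\frac{(y/2)^2}{\sinh^2(y/2)}.$$
Since $\chi$ is positive and continuous, $\log B_{x+1}+2c_4x^2/n^2$ is concave on $[0,n]$ for some $c_4$. Finally $k_j^2+k_j'^2-(k_j^-)^2-(k_j^+)^2\ge((k_j-k_j')^2-1)/2$, and we sum over $j$.
\end{proof}

The next proof follows Maurey's derivation of concentration from the Pr\'ekopa--Leindler inequality \cite{Ma}. Let $\bar\gamma=(\bar k_1,\dots,\bar k_n)=\E\gamma$.

\begin{lemma}\label{lem:conc}
Uniformly in $a\in\mathbb R^n$, we have $\operatorname{Var}(a\cdot\gamma)=O(n^2\|a\|^2)$. Moreover $\E\|\gamma-\bar\gamma\|^2=O(n^{7/3})$.
\end{lemma}

\begin{proof}
Let $a\ne0$, let $r_0$ be a median of $a\cdot\gamma$, and let $r>0$. Let $f_1$ and $f_2$ be the restrictions of $\pi$ to $\{a\cdot\gamma\le r_0\}$ and $\{a\cdot\gamma\ge r_0+r\}$. These two sets are at distance at least $r/\|a\|$. By Lemma \ref{lem:mid}, Theorem \ref{th:PL} applies with $f_3=2e^{-c_4r^2/(n\|a\|)^2}\pi$ and $f_4=\pi$. It gives
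$$\Prob(a\cdot\gamma\ge r_0+r)\le4e^{-c_4r^2/(n\|a\|)^2}.$$
The same bound holds for the lower tail, whence the first claim.

The height $k_j$ is within $w=\lceil n^{2/3}\rceil$ of the average of $w$ consecutive heights that include it. This average has variance $O(n^2/w)$. So $\operatorname{Var}k_j=O(n^{4/3})$ for each $j$.
\end{proof}

\subsubsection{\textbf{A local limit}}
Let $\mu(x)$ and $V(x)$ be the first and second derivatives of \eqref{eq:logB} in $\theta$. Given $\gamma$, the variable $Y_j$ has mean $\mu(k_j)$ and variance $V(k_j)$. Differentiating \eqref{eq:logB} shows that, on $[0,n]$,
$$\mu'=O(1),\quad\mu''=O(1/n),\quad V'=O(n),\quad c_5x^2-O(1)\le V(x)=O(n^2).$$
Put
$$M=\sum_j\mu(\bar k_j),\qquad\bar V=\sum_jV(\bar k_j),\qquad U(\gamma)=n^{-3/2}\sum_j\mu'(\bar k_j)(k_j-\bar k_j).$$
By Taylor's formula and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_j\mu(k_j)&=M+n^{3/2}U(\gamma)+O(\|\gamma-\bar\gamma\|^2/n),\\
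\sum_jV(k_j)&=\bar V+O(n^{3/2}\|\gamma-\bar\gamma\|).
\end{align*}
By Lemma \ref{lem:conc}, the two errors have expected sizes $O(n^{4/3})=o(n^{3/2})$ and $O(n^{8/3})=o(n^3)$. By the same lemma, $U$ has mean $0$ and bounded variance. The ratio $\bar V/n^3$ is bounded, and it is bounded away from $0$ by Lemma \ref{lem:tilt}(2).

Passing to a subsequence, we may assume that $U$ converges in law to some $\nu$ and that $\bar V/n^3\to\sigma^2>0$. Let $\varphi$ be the centred Gaussian density of variance $\sigma^2$. The density $f=\nu*\varphi$ is positive and smooth.

\begin{lemma}\label{lem:local}
Along a further subsequence, $n^6(p_{m-1}p_{m+1}-p_m^2)$ converges to $f(x)f''(x)-f'(x)^2$ for some real $x$.
\end{lemma}

\begin{proof}
Let $\hat X=(X-M)/n^{3/2}$. Fix $\xi\in\mathbb R$. Since $0\le Y_j\le2n$, the conditional characteristic function of $n^{-3/2}\sum_j(Y_j-\mu(k_j))$ at $\xi$ is
$$\exp\Big(-\frac{\xi^2}{2n^3}\sum_jV(k_j)\Big)+O(n^{-1/2}),$$
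uniformly in $\gamma$. As $R=O(n)$, it follows that $\hat X$ converges in law to the density $f$. By Lemma \ref{lem:tilt}(1), $(m-M)/n^{3/2}$ is bounded, and we may assume that it tends to some $x$.

By \eqref{eq:fact}, $Y_j$ has an independent summand on $\{0,\dots,b-1\}$, with $k_j<b\le n+1$, which takes each value with probability at least $e^{-T}/b$. So if $k_j\ge\eta n$ and $0<|t|\le\pi$, then
$$\big|\E(e^{itY_j}\mid\gamma)\big|\le1-e^{-T}\Big(1-\Big|\frac{\sin(bt/2)}{b\sin(t/2)}\Big|\Big)\le e^{-c_6\min(1,n^2t^2)}.$$
With Lemma \ref{lem:tilt}(2), this gives
$$\big|\E e^{i\xi\hat X}\big|\le e^{-c_6\min(n,\xi^2)/2}+e^{-n}\qquad(|\xi|\le\pi n^{3/2}).$$
We may therefore pass to the limit in the inversion formula
$$p_l=\frac1{2\pi n^{3/2}}\int_{|\xi|\le\pi n^{3/2}}\E e^{i\xi\hat X}\,e^{-i\xi(l-M)/n^{3/2}}\,d\xi$$
and in its first two differences in $l$. The Gaussian part of the bound gives domination, and the rest is exponentially small on an interval of polynomial length. With $D_+=p_{m+1}-p_m$ and $D_-=p_m-p_{m-1}$, we obtain
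$$n^{3/2}p_m\to f(x),\qquad n^3D_\pm\to f'(x),\qquad n^{9/2}(D_+-D_-)\to f''(x).$$
It remains to note that $p_{m-1}p_{m+1}-p_m^2=p_m(D_+-D_-)-D_+D_-$.
\end{proof}

\begin{lemma}\label{lem:strict}
We have $(\log f)''<0$ everywhere.
\end{lemma}

\begin{proof}
Fix reals $y,y'$ and put $z=(y+y')/2$. For two paths, let $u=U(\gamma)$ and $u'=U(\gamma')$. The affine function $U$ has coefficients $O(n^{-3/2})$. Hence
$$|u-u'|=O(\|\gamma-\gamma'\|/n),\qquad U(\gamma^\pm)=\frac{u+u'}2+O(n^{-1/2}).$$
By Lemma \ref{lem:mid} and the formula for $\varphi$, the product $\pi(\gamma)\varphi(y-u)\cdot\pi(\gamma')\varphi(y'-u')$ is at most
$$e^{c_4/n}\pi(\gamma^-)\pi(\gamma^+)\,\varphi\Big(z-\frac{u+u'}2\Big)^2\exp\Big(-\frac{(y-y'-u+u')^2}{4\sigma^2}-c_7(u-u')^2\Big).$$
The last exponential is at most $e^{-c_8(y-y')^2}$, where $c_8=c_7/(1+4c_7\sigma^2)$. As $\varphi$ is Lipschitz, the whole expression is at most
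$$e^{c_4/n}e^{-c_8(y-y')^2}h(\gamma^-)h(\gamma^+),\qquad h(\gamma)=\pi(\gamma)\big(\varphi(z-U(\gamma))+c_9n^{-1/2}\big).$$
We apply Theorem \ref{th:PL} and let $n\to\infty$. Since $\E\varphi(y-U)\to f(y)$, we get
$$f(y)f(y')\le e^{-c_8(y-y')^2}f(z)^2.$$
Letting $y$ and $y'$ tend to $z$ yields $(\log f)''\le-4c_8$.
\end{proof}

Lemmas \ref{lem:local} and \ref{lem:strict} contradict \eqref{eq:absurd}. This proves Theorem \ref{th:uni}(1).

\subsection{End of the proof of Theorem \ref{th:uni}}\label{sec:end}

Take $\alpha=\alpha_0/4$, so that $\alpha d\le\alpha_0n^2/2$ and $(1-\alpha)d\ge3d/4$. By Proposition \ref{prop:first}, the coefficients of $Z$ increase weakly up to degree $\alpha_0n^2$. By \eqref{eq:last}, they decrease weakly from degree $2d/3$ on. On the interval $[\alpha d,(1-\alpha)d]$, which overlaps both ranges, part (1) shows that they are positive and that the ratios of consecutive coefficients decrease. Hence $Z$ is unimodal.\qed

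\begin{remark}
The passage to a subsequence in \S\ref{sec:middle} is the reason why $N_0$ is not explicit. We know of no exception to Conjecture \ref{conj}. Table \ref{table} gives the first symplectic and orthogonal cases, computed from Corollary \ref{cor:J}.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l}
\toprule
$N$ & $F_N(q,q)$ & $F_N(q,1)$\\
\midrule
2 & 1, 1 & 2\\
3 & 1, 1, 1 & 2, 1\\
4 & 1, 3, 3, 2, 1 & 4, 4, 2\\
5 & 1, 3, 5, 5, 4, 2, 1 & 4, 7, 6, 3, 1\\
6 & 1, 6, 13, 18, 20, 17, 12, 7, 3, 1 & 8, 20, 26, 22, 14, 6, 2\\
7 & 1, 6, 16, 29, 40, 45, 43, 35, 25, 15, 8, 3, 1 & 8, 27, 47, 56, 52, 38, 23, 11, 4, 1\\
\bottomrule
\end{tabular}
\medskip
\caption{Coefficients of the reversed symplectic and orthogonal Poincar\'e polynomials, by increasing degree.}
\label{table}
\end{table}

\end{document}
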